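\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\quad}
\newcommand{\aside}[1]{\medskip\noindent{\it #1.}\ }

\title{\bf L\'evy Flights in Evolutionary Ecology\\ with Arbitrary Mutation Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the birth, death and competition process with heavy-tailed mutations introduced by Jourdain, M\'el\'eard and Woyczynski. Its large population limit is a fractional reaction-diffusion equation or a nonlinear superprocess. Convergence was known when the $\alpha$-th root of the diffusion coefficient is Lipschitz. We prove that, for mutation laws of Pareto type and independently sampled initial traits, the population converges for every Borel mutation probability, every initial distribution, every $\alpha\in(0,2)$ and every dimension. This holds even when the limit equation has several solutions. We also give a necessary and sufficient condition on the coefficient and the initial measure for uniqueness, which is the same in the deterministic and stochastic regimes, and a necessary and sufficient condition for the deterministic limit to acquire a density from all initial data.
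\end{abstract}

\section{Introduction}

This paper is about the macroscopic behavior of a large asexual population whose members reproduce, mutate and compete, when mutation steps have a heavy tail of index $\alpha\in(0,2)$. The framework is the individual-based one of Fournier and M\'el\'eard \cite{FM} and of Champagnat, Ferri\`ere and M\'el\'eard \cite{CFM}. The population has size of order $K$, and births and deaths occur at rates of order $K^\eta$, $0<\eta\le1$.

Jourdain, M\'el\'eard and Woyczynski \cite[Theorems 3.2 and 3.3]{JMW} treated real-valued traits. They showed that limit points solve a reaction-diffusion equation if $\eta<1$, and a superprocess martingale problem if $\eta=1$. In both cases traits move according to $a(x)D^\alpha$, where $D^\alpha$ is the fractional Laplacian and $a$, their $\tilde\sigma$, is a continuous effective mutation rate. They obtained uniqueness, and hence convergence, when $a^{1/\alpha}$ is Lipschitz and, for $\eta=1$, the branching rate is bounded below. They obtained a density when $\eta<1$, $a>0$ and $a^{1/\alpha}\in C^3_b$.

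We allow $a$ to be any bounded Borel function. The behavior of the model is then governed by the \emph{traps}, the points from which the integral of $1/a$ along a stable path diverges at once, and by the set $F$ of zeros of $a$ which are not traps. Unless the initial measure is carried by the traps, the limit problem has a unique solution exactly when $F$ is polar and has no initial mass. It always has a unique solution which puts no mass on $F$ at almost all times, and we call this solution \emph{fundamental}.

Our main result is that convergence does not require uniqueness. For trait-independent mutation laws of Pareto type, including both examples of \cite{JMW}, and independently sampled initial traits, the population always converges. If $F$ has no initial mass, it selects the fundamental solution. The coefficient in the limit is $a$ set to zero on the traps, and for discontinuous $a$ this can differ from $a$ everywhere.

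The motion of a single trait is a time-changed stable process, on which much is known. The time change method and the notion of a fundamental solution are due to Engelbert and Schmidt \cite{ES} in the Brownian case. For one-dimensional stable equations, exact criteria for existence and uniqueness from all starting points were found by Zanzotto \cite{Zan} for $\alpha>1$ and by Baguley, D\"oring and Kyprianou \cite{BDK} for $\alpha<1$. The test with thin sets in Proposition \ref{test} is taken from \cite{BDK}; our proof also covers the Cauchy case. Sufficient conditions of the same nature for linear martingale problems and Fokker--Planck equations are in Ethier and Kurtz \cite[Chapter 6]{EK} and D\"oring, Gonon, Pr\"omel and Reichmann \cite{DGPR}. Our criterion concerns the nonlinear measure-valued problems, and it decides uniqueness for each initial measure separately.

On the side of approximations, Chen and Yu \cite{CY} use Mosco convergence to approach time-changed Brownian motions by random walks. Wang and Deng \cite{WD} study schemes which select the fundamental solution of a one-dimensional Brownian equation, among them approximation of the coefficient from above. We know of no earlier selection result for the present model, or for stable motions with an arbitrary Borel coefficient. Finally, contraction in total variation has been applied to interacting superprocesses through stochastic equations; see Evans and Perkins \cite{EP} and Li and Xiong \cite{LX}. We apply this idea directly to the martingale problem. It replaces the Dawson--Girsanov transform and removes the lower bound on the branching rate.

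Section 2 describes the model and Section 3 states the results. Section 4 collects the lemmas, and the theorems are proved in Section 5.

\section{The population process}

Traits belong to $\R^\ell$, $\ell\ge1$. Let $M_F$ be the space of finite measures on $\R^\ell$ with the weak topology. We write $\la\nu,f\ra=\int f\,d\nu$, $|\nu|=\la\nu,1\ra$, and $\|\cdot\|$ for the total variation norm. Let $\D$ be the space spanned by $C_c^\infty$ and the constants, and let
$$D^\alpha f(x)=\int\big(f(x+h)-f(x)-\nabla f(x)\cdot h\,\1_{\{|h|\le1\}}\big)\frac{dh}{|h|^{\ell+\alpha}}.$$
The symbol of $-D^\alpha$ is $\psi(\omega)=c_{\ell,\alpha}|\omega|^\alpha$.

The measure $\nu^K_t$ gives mass $1/K$ to the trait of each individual alive at time $t$. In a population $\nu$, an individual with trait $x$ gives birth and dies at the rates
$$b_K=K^\eta r(x)+b(x,V*\nu(x)),\qquad d_K=K^\eta r(x)+d(x,U*\nu(x)).$$
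With probability $p(x)$ the newborn has trait $x+h$, where $h$ has law $M_K(x,dh)$. Otherwise it has trait $x$. Put $\Delta_Kf(x)=\int(f(x+h)-f(x))M_K(x,dh)$. Only the first of the following assumptions is in force throughout.

\begin{itemize}
\item {\bf Assumption (H1).} The functions $p$ and $r$ are Borel, with $0\le p\le 1$ and $0\le r\le\bar r$. If $\eta=1$, then $r$ is continuous. The kernels $U,V\ge0$ are bounded and continuous. The functions $b,d$ are continuous, Lipschitz in their second variable uniformly in the first, and satisfy $0\le b\le\bar b$ and $0\le d(x,z)\le\bar d(1+|z|)$.
\item {\bf Assumption (H2).} There is a bounded Borel $\sigma\ge0$ such that $K^\eta\Delta_Kf\to\sigma D^\alpha f$ uniformly, for each $f\in\D$.
\item {\bf Assumption (H3).} $M_K(x,\cdot)$ is the law of $K^{-\eta/\alpha}H$, where $H$ is symmetric, does not depend on $x$, and satisfies $1-\E\cos(\omega\cdot H)\sim\sigma\psi(\omega)$ as $\omega\to0$, for a constant $\sigma>0$.
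\item {\bf Assumption (H4).} (H3) holds, $r(x)>0$ for all $x$, and $H$ has a density $J(h)\le C(1+|h|)^{-\ell-\alpha}$.
\end{itemize}

By Fourier inversion, (H3) implies (H2). The tail assumption of \cite{JMW} also implies (H2), by Proposition 3.1 there. Continuity of $r$ for $\eta=1$ is not listed in \cite{JMW}; we use it to pass to the limit in the bracket below.

\aside{Example 2.1} The symmetric Pareto law, and its variant with constant density near the origin, satisfy the conditions on $H$ in (H4). Assumption (H3) also allows lattice laws.

\medskip
We set
$$a=pr\sigma,\qquad \rho=r\,\1_{\{\eta=1\}},\qquad g(x,\nu)=b(x,V*\nu(x))-d(x,U*\nu(x)),$$
and fix a positive upper bound $\bar a$ for $a$. The function $g$ is jointly continuous and, for a constant $L$,
\begin{equation}\label{g}
-L(1+|\nu|)\le g(x,\nu)\le\bar b,\qquad \|g(\cdot,\nu)-g(\cdot,\nu')\|_\infty\le L\|\nu-\nu'\|.
\end{equation}
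We recall two facts from \cite[Section 2 and Lemma 4.1]{JMW}, in which the dimension plays no role. If the initial masses are bounded by a constant, then
\begin{equation}\label{mom}
\sup_K\E\sup_{t\le T}|\nu^K_t|^n<\infty\qquad\text{for all }n,T.
\end{equation}
For bounded Borel $f$, the process $\la\nu^K_t,f\ra$ is a semimartingale whose drift and predictable bracket have time derivatives
\begin{equation}\label{semi}
\la\nu^K_t,\;g(\cdot,\nu^K_t)f+p\,b_K\Delta_Kf\ra\quad\text{and}\quad
\frac1K\la\nu^K_t,\;(b_K+d_K)f^2+p\,b_K\Delta_K(f^2)\ra .
\end{equation}
We say that $\nu_0^K$ is \emph{sampled from} $\xi_0\in M_F$ if it consists of $\lfloor K|\xi_0|\rfloor$ individuals with independent traits of law $\xi_0/|\xi_0|$. This includes monomorphic initial populations.

\section{Scaling limits of the population process}

We first describe the traits which a lineage cannot leave. Let $Z$ be the stable process with generator $D^\alpha$, started at $x$ under $\PP_x$. Its transition density and resolvent kernel satisfy the classical estimates
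\begin{equation}\label{heat}
\pi_t(y)\asymp t^{-\ell/\alpha}\wedge\frac{t}{|y|^{\ell+\alpha}},\qquad
G_\beta(y):=\int_0^\infty e^{-\beta t}\pi_t(y)\,dt\asymp_\beta k(|y|)\quad(|y|\le1).
\end{equation}
Here $k(s)=s^{\alpha-\ell}$ if $\alpha<\ell$, $k(s)=\log(2/s)$ if $\alpha=\ell=1$, and $k(s)=1$ if $\alpha>\ell=1$. For a Borel set $B$, let $T_B=\inf\{t>0:Z_t\in B\}$. The set $B$ is \emph{thin} at $x$ if $\PP_x(T_B=0)=0$, and \emph{polar} if $\PP_x(T_B<\infty)=0$ for all $x$. With $q=1/a\in[1/\bar a,\infty]$, define
$$I_t=\int_0^tq(Z_s)\,ds,\qquad\zeta=\inf\{t:I_t=\infty\},\qquad\tau_t=\inf\{u:I_u>t\}.$$
By Blumenthal's law, $\PP_x(\zeta=0)\in\{0,1\}$. We put
$$\T=\{x:\PP_x(\zeta=0)=1\},\qquad F=\{a=0\}\setminus\T,\qquad a^*=a\,\1_{\T^c}.$$
Both sets are Borel, and the points of $\T$ are the traps. If $a$ is continuous, then $\T\subset\{a=0\}$ and $a^*=a$.

\begin{prop}\label{test}
(i) A point $x$ is not a trap if and only if there is a Borel set $B$, thin at $x$, such that
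$$\int_{\{|y-x|<1\}\setminus B}\frac{k(|y-x|)}{a(y)}\,dy<\infty .$$
(ii) If $a(y)\le\varpi(|y-x|)$ near $x$, where $\varpi$ is nondecreasing and $\int_{0+}k(s)s^{\ell-1}\varpi(s)^{-1}ds=\infty$, then $x$ is a trap.
\end{prop}

\begin{proof}
We may take $x=0$. Given $B$ as in (i), the set $B'=B\cup\{|y|\ge1\}$ is thin at $0$, and $\E_0\int_0^{T_{B'}}e^{-t}dI_t\le\int_{\R^\ell\setminus B'}G_1q<\infty$. Hence $0\notin\T$.

Conversely, let $0\notin\T$. Let $\mathbf e$ be an independent exponential variable of mean $1$, and let $S=\tau_{\mathbf e}$, so that $S>0$ and $I_S\le\mathbf e$. Set
$$\mu_\beta=\E_0[e^{-\beta S};Z_S\in\cdot\,],\qquad B_\beta=\{y:2\,G_\beta*\mu_\beta(y)\ge G_\beta(y)\}.$$
The strong Markov property gives $\int(G_\beta-G_\beta*\mu_\beta)\,q=\E_0\int_0^Se^{-\beta t}dI_t\le1$, with an integrand which is nonnegative a.e. Thus
\begin{equation}\label{Bbeta}
\int_{B_\beta^c}G_\beta\,q\le2,\qquad\lim_{\beta\to\infty}|\mu_\beta|=0 .
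\end{equation}
It remains to see that $B=B_\beta$ is thin at $0$ when $|\mu_\beta|<1/2$. The functions $G_\beta$ and $G_\beta*\mu_\beta$ are $\beta$-excessive, hence right-continuous along paths, so $Z_{T_B}\in B$ when $T_B<\infty$. If $T_B=0$ $\PP_0$-a.s., Hunt's switching identity \cite[VI.1.16]{BG}, which is the second equality below, gives for every $y$
$$G_\beta(y)=\E_0\big[e^{-\beta T_B}G_\beta(Z_{T_B}-y)\big]=\E_y\big[e^{-\beta T_B}G_\beta(Z_{T_B})\big]\le2\,G_\beta*\mu_\beta(y).$$
Integration in $y$ yields $1\le2|\mu_\beta|$, a contradiction.

For (ii), let $B$ be thin at $0$. Then $\PP_0(Z_t\in B)\to0$ as $t\to0$, so $B$ has Lebesgue density zero at $0$ by \eqref{heat}. For large $j$ it therefore misses half of the shell $\{2^{-j-1}<|y|\le2^{-j}\}$. This shell contributes at least $c\int_{2^{-j}}^{2^{-j+1}}k(s)s^{\ell-1}\varpi(s)^{-1}ds$ to the integral in (i), which diverges.
\end{proof}

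A \emph{solution} started from $\xi_0\in M_F$ is a continuous $M_F$-valued process $(X_t)_{t\ge0}$, with $X_0=\xi_0$, such that for each $f\in\D$
\begin{equation}\label{MP}
M^f_t=\la X_t,f\ra-\la\xi_0,f\ra-\int_0^t\la X_s,\,a^*D^\alpha f+g(\cdot,X_s)f\ra\,ds
\end{equation}
is a martingale with bracket $2\int_0^t\la X_s,\rho f^2\ra ds$. For $\eta<1$ this is the weak form of
$$\partial_t\xi_t=D^\alpha(a^*\xi_t)+g(\cdot,\xi_t)\,\xi_t .$$
For continuous $a$ and $\ell=1$, these are the two limit problems of \cite{JMW}. A solution is \emph{fundamental} if $\int_0^\infty X_t(F)\,dt=0$ a.s.

\begin{thm}\label{limit}
Assume (H1). Let $a\ge0$ be bounded and Borel, $0<\eta\le1$, and $\xi_0\in M_F$.

(i) A fundamental solution exists and is unique in law. It is deterministic if $\eta<1$.

(ii) It is the only solution if and only if
\begin{equation}\tag{U}\label{U}
\xi_0(F)=0,\quad\text{and either $F$ is polar or }\xi_0(\T^c)=0 .
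\end{equation}
In particular, uniqueness holds for all $\xi_0$ if and only if every zero of $a$ is a trap.

(iii) Let $\eta<1$ and let $\xi$ be the fundamental solution. For every $t>0$, the restriction of $\xi_t$ to $\T^c$ is absolutely continuous. The measure $\xi_t$ has a density for every choice of $\xi_0$ if and only if $\T=\emptyset$.
\end{thm}

In the next theorem, convergence means convergence in law in $\mathbb D(\R_+,M_F)$.

\begin{thm}\label{conv}
Assume (H1), and let $0<\eta\le1$ and $\xi_0\in M_F$.

(i) Under (H4), if $\nu^K_0$ is sampled from $\xi_0$, then $\nu^K$ converges to a solution of \eqref{MP}. The limit is the fundamental solution if and only if $\xi_0(F)=0$.

(ii) Under (H3), if $\nu_0^K$ is sampled from an absolutely continuous $\xi_0$, then $\nu^K$ converges to the fundamental solution.

(iii) Assume (H4) and let $a$ be continuous. Then $\nu^K$ converges for every sequence $\nu_0^K$ tending to $\xi_0$ in probability if and only if $\xi_0(F)=0$. In that case the limit is the fundamental solution.

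(iv) Assume (H2) and \eqref{U}, and let $a$ be continuous. If $\nu_0^K\to\xi_0$ in probability, then $\nu^K$ converges to the unique solution.
\end{thm}

\aside{Remark 3.1} Let $\ell=1$. If $a^{1/\alpha}$ is Lipschitz, then $F=\emptyset$ by Proposition \ref{test}(ii), so (iv) contains the convergence result of \cite[Theorem 3.2]{JMW}. It is enough that, near each of its zeros $x$, $a(y)$ is $O(\varpi(|y-x|))$ with
$$\varpi(s)=s^\alpha\log\tfrac1s\ \ (\alpha<1),\qquad s\log^2\tfrac1s\ \ (\alpha=1),\qquad s\log\tfrac1s\ \ (\alpha>1).$$
None of these powers of the logarithm can be raised, by Proposition \ref{test}(i) with $B=\emptyset$. If $a$ is merely continuous and positive, then $\T=F=\emptyset$, which gives uniqueness and, for $\eta<1$, a density.

\aside{Remark 3.2} Let $\ell=1$ and $a(x)=1\wedge|x|^\gamma$, $\gamma>0$. Uniqueness holds for all $\xi_0$ exactly when $\gamma\ge\alpha\wedge1$. For smaller $\gamma$ we have $F=\{0\}$. If $\alpha\le1$, points are polar, and uniqueness holds if and only if $\xi_0(\{0\})=0$. If $\alpha>1$, uniqueness fails for every $\xi_0\ne0$, although the population converges by Theorem \ref{conv}(i).

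\aside{Remark 3.3} The passage from $a$ to $a^*$ is necessary. If $\alpha>\ell=1$, a set is thin at $x$ only when $x$ is outside its closure. The traps are then the points near which $1/a$ is not integrable, as in \cite{Zan}. If $1/a$ is finite but nowhere locally integrable, every individual can mutate, yet $a^*=0$.

\aside{Remark 3.4} No moment of $|\nu_0^K|$ is assumed. By Skorokhod's representation and conditioning on $\nu^K_0$, it suffices to prove convergence in (iii) and (iv) for deterministic sequences $\nu_0^K\to\xi_0$, for which \eqref{mom} holds. The same argument covers a random $\xi_0$ satisfying the hypotheses a.s., as allowed in \cite[Theorem 3.3]{JMW}.

\section{Auxiliary lemmas}

We begin with the motion of one trait. The function $\tau$ is $\bar a$-Lipschitz. It inverts $I$ up to time $I_\zeta$ and equals $\zeta$ afterwards. By additivity of $I$, the c\`adl\`ag process $Y_t=Z_{\tau_t}$ is strong Markov. Let $P_t$ and $R_\lambda$ be its semigroup and resolvent. Started from a trap, $Y$ is constant. For $\delta\ge0$, put $q_\delta=1/(a+\delta)$ and
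$$I^\delta_t=\int_0^tq_\delta(Z_s)\,ds,\qquad W_\delta h(x)=\E_x\int_0^\infty e^{-I^\delta_t}h(Z_t)\,dt .$$
For bounded $h\ge0$ we have $W_\delta h\le(\bar a+\delta)\|h\|_\infty$, and $W_\delta h\downarrow W_0h$ as $\delta\downarrow0$.

\begin{lem}\label{Y}
(a) The process $Y$ solves the martingale problem for $a^*D^\alpha$ on $C_b^2$, and $R_1(a^*h)=W_0h$ for bounded Borel $h$. It spends zero time in $F$, and in any Lebesgue null subset of $\T^c$.

(b) For all $x$ and $t>0$, the restriction of $P_t(x,\cdot)$ to $\T^c$ is absolutely continuous.

(c) If $\Lambda\subset\T^c$ is compact and not polar, $x\notin\T$ and $t>0$, then $Y$ enters $\Lambda$ before time $t$ with positive $\PP_x$-probability.
\end{lem}

\begin{proof}
(a) For a.e.\ $s<\zeta$ we have $a(Z_s)>0$. The Markov property gives $\PP_x(s<\zeta,Z_s\in\T)=0$ for each $s$. The strong Markov property gives $Z_\zeta\in\T$ a.s.\ on $\{I_\zeta<\infty\}$. Substituting $t=I_s$, we obtain for Borel $\Psi\ge0$
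$$\int_0^\infty\Psi(t,Y_t)\1_{\T^c}(Y_t)\,dt=\int_0^\zeta\Psi(I_s,Z_s)\,q(Z_s)\1_{\{a>0\}}(Z_s)\,ds .$$
All the claims follow, the first by optional stopping at the bounded times $\tau_t$.

(b) We may assume $x\notin\T$. Let $S$ be the time of the first jump of $Z$ larger than $\varepsilon$, and let $Z'$ be $Z$ with these jumps removed. Then $Z'$, $S$ and the jump $\Delta Z_S$ are independent, and the last two have densities. Given $Z'$, the variable $I_S$ is a function of $S$ with a Lipschitz inverse where it is finite. So $I_S$ has a density on $\{I_S<\infty\}$. Given $(Z',S)$, the position $Z_S$ has a density. Hence $(I_S,Z_S)$ has a joint density on $\{I_S<\infty\}$.

If $B\subset\T^c$ is null, (a) shows that $P_s(y,B)=0$ for a.e.\ $(s,y)$. Therefore
$$\PP_x(Y_t\in B,\ I_S<t)=\E_x[P_{t-I_S}(Z_S,B);\ I_S<t]=0 .$$
Since $I_S\to0$ as $\varepsilon\to0$, we get $P_t(x,B)=0$.

(c) Let $\mathbf P=\int\PP_y\,dy$. As $\Lambda$ is not polar and $Z$ has a transition density, $\mathbf P(T_\Lambda<\infty)>0$. The point $Z_{T_\Lambda}$ is not a trap. Thus, for some rational $v$, the event
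$$\Big\{\exists s<v:\ Z_s\in\Lambda,\ \int_s^vq(Z_u)\,du<t/2\Big\}$$
has positive measure. Under $\mathbf P$, the reversed path $(Z_{(v-u)-})_{u\le v}$ has the same law as $(Z_u)_{u\le v}$ \cite[Chapter II]{Ber}. So $\mathbf P(\exists s>0:Z_{s-}\in\Lambda,\ I_s<t/2)>0$. On this event $Z$ enters $\Lambda$ by time $s$, by quasi-left-continuity at the entry times of shrinking neighborhoods of $\Lambda$. Hence there is a set $B$ of positive Lebesgue measure from whose points $Y$ enters $\Lambda$ before $t/2$ with positive probability.

Choose $\varepsilon$ so small that $\PP_x(I_S<t/2)>0$ and a ball of radius $\varepsilon$ has smaller volume than $B$. Then $\PP_x(I_S<t/2,\ Z_S\in B)>0$, and the strong Markov property concludes the proof.
\end{proof}

Now let $X$ be any solution, and write $g_s=g(\cdot,X_s)$. Taking $f=1$ in \eqref{MP} shows that $\E\sup_{s\le t}|X_s|^n$ grows at most exponentially in $t$, for each $n$. By the $L^2$ isometry, $f\mapsto M^f$ extends to bounded Borel functions and defines an orthogonal martingale measure $M(ds,dx)$. Call a pair $(u,h)$ of bounded Borel functions \emph{admissible} if, for each $t$, a.s.
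$$\la X_t,u\ra=\la\xi_0,u\ra+\int_0^t\la X_s,h+g_su\ra\,ds+M^u_t .$$
Admissibility is preserved by bounded pointwise limits. In particular, $(f,a^*D^\alpha f)$ is admissible for $f\in C^2_b$.

\begin{lem}\label{mild}
For bounded Borel $f$ and $\lambda>0$, the pair $\big(R_\lambda f,\ \1_{F^c}(\lambda R_\lambda f-f)\big)$ is admissible. If $X$ is fundamental, then for each $t$, a.s.
\begin{equation}\label{green}
\la X_t,f\ra=\la\xi_0,P_tf\ra+\int_0^t\la X_s,g_sP_{t-s}f\ra\,ds+\int_0^t\!\!\int P_{t-s}f(x)\,M(ds,dx).
\end{equation}
\end{lem}

\begin{proof}
The measure $m=\E\int_0^ta^*X_s\,ds$ is absolutely continuous. Indeed, there is a finite signed measure $\mu$ with $\la m,D^\alpha f\ra=\la\mu,f\ra$ on $C^2_b$. Taking $f=G_1*\phi$, with $\phi\in C_c^\infty$, gives $m=G_1*(m-\mu)$.

By a monotone class argument, we may assume $f\in C_b$. Let $u_\delta$, for $\delta>0$, be defined as $R_\lambda f$ with $a+\delta$ in place of $a$. Then $u_\delta(x)=\E_x\int_0^\infty e^{-\lambda I_t^\delta}(q_\delta f)(Z_t)\,dt$. Since $q_\delta$ is bounded, the Feynman--Kac formula gives
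$$u_\delta=G_1*(u_\delta-h_\delta),\qquad h_\delta=q_\delta(\lambda u_\delta-f).$$
So $u_\delta$ is continuous, and $D^\alpha(u_\delta*\phi_n)=h_\delta*\phi_n$ for standard mollifiers $\phi_n$. These functions tend to $h_\delta$ boundedly and a.e., hence $m$-a.e. It follows that
$$\Big(u_\delta,\ \frac{a^*}{a+\delta}(\lambda u_\delta-f)\Big)$$
is admissible. As $\delta\downarrow0$, the inverse of $I^\delta$ decreases to $\tau$, so $u_\delta\to R_\lambda f$ pointwise by right-continuity of $Z$. Also $a^*/(a+\delta)\to\1_{(\T\cup F)^c}$ boundedly, and $\lambda R_\lambda f=f$ on $\T$. This proves the first claim.

If $X$ is fundamental, the factor $\1_{F^c}$ may be dropped. Integration by parts against $e^{-\lambda t}$ gives, for large $\lambda$,
$$\int_0^\infty e^{-\lambda t}\la X_t,f\ra dt=\la\xi_0,R_\lambda f\ra+\int_0^\infty e^{-\lambda s}\big(\la X_s,g_sR_\lambda f\ra ds+dM_s^{R_\lambda f}\big).$$
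By the ordinary and stochastic Fubini theorems, the two sides of \eqref{green} have the same Laplace transform. Both are right-continuous in $t$ with values in $L^1$, so they coincide.
\end{proof}

The next lemma is the compactness argument of \cite{JMW}, adapted to a Borel coefficient.

\begin{lem}\label{tight}
Let $\nu^K$ be c\`adl\`ag $M_F$-valued processes satisfying \eqref{mom}, with $\nu_0^K\to\xi_0$ in probability, and let $\hat a$ be bounded and Borel. Suppose that, for $f\in\D$, the process $\la\nu^K,f\ra$ is a semimartingale with jumps $O(1/K)$, whose drift and bracket have derivatives
$$\la\nu^K_t,\hat aD^\alpha f+g(\cdot,\nu^K_t)f\ra\quad\text{and}\quad2\la\nu^K_t,\rho f^2\ra$$
up to errors bounded by $\varepsilon_K(f)(1+|\nu_t^K|^2)$, where $\varepsilon_K(f)\to0$. Then $(\nu^K)$ is tight and its limit points are continuous. A limit point $X$ is a solution if, for each $T$,
\begin{equation}\label{ident}
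\inf_{\phi\in C_b}\Big(\limsup_K\E\int_0^T\la\nu^K_t,|\hat a-\phi|\ra dt+\E\int_0^T\la X_t,|a^*-\phi|\ra dt\Big)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty$ take values in $[0,1]$ and equal $1$ on the unit ball, and put $\chi_n=\chi(\cdot/n)$. Then $\|D^\alpha\chi_n\|_\infty\le Cn^{-\alpha}$. Since $g\le\bar b$, every stopping time $S\le T$ satisfies
\begin{equation}\label{tail}
\E\la\nu^K_S,1-\chi_n\ra\le C_T\big(\E\la\nu^K_0,1-\chi_n\ra+n^{-\alpha}+\varepsilon_K(1-\chi_n)\big).
\end{equation}
Applied to first passage times, this and \eqref{mom} give compact containment. Each $\la\nu^K,f\ra$ is tight by the Aldous--Rebolledo criterion \cite{JM}, so $(\nu^K)$ is tight by Jakubowski's criterion \cite{Jak}. The limits are continuous because the jumps vanish.

With $\phi\in C_b$ in place of $a^*$, the right side of \eqref{MP} is a functional of the path which is continuous at continuous paths. So is $\int_0^t\la X_s,\rho f^2\ra ds$. By \eqref{ident}, replacing $\hat a$ and $a^*$ by $\phi$ makes errors which are arbitrarily small in $L^1$, and hence in $L^2$ by \eqref{mom}. The martingale property of $M^f$ and of $(M^f)^2-2\int_0^\cdot\la X_s,\rho f^2\ra ds$ now follows by uniform integrability.
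\end{proof}

For a compact set $\Lambda\subset F$, possibly empty, let $P^\Lambda_t$ be the semigroup of $Y$ stopped on entering $\Lambda$. The stopped process still solves the martingale problem for $a^*D^\alpha$, since $a^*=0$ on $\Lambda$.

\begin{lem}\label{exist}
There is a solution such that, for all $t>0$ and some constants $c_t>0$,
$$\E X_t\le e^{\bar bt}\,\xi_0P^\Lambda_t,\qquad\E X_t(\Lambda)\ge c_t\,\xi_0P_t^\Lambda(\Lambda).$$
For $\Lambda=\emptyset$ this solution is fundamental.
\end{lem}

\begin{proof}
Consider an auxiliary population $\nu^K$, sampled from $\xi_0$, with rates $b_K,d_K$ and no mutation at birth. During their lives the individuals move independently according to $P^\Lambda_t$. The motion contributes $O(|\nu^K_t|/K)$ to the derivative of the bracket, so Lemma \ref{tight} applies with $\hat a=a^*$. Since $g\le\bar b$, we have $\E\nu^K_t\le e^{\bar bt}\xi_0P_t^\Lambda$, and this bound passes to a limit point $X$. Approximating $a^*$ by continuous functions in $L^1(\int_0^T\xi_0P_t^\Lambda dt)$ gives \eqref{ident}. Thus $X$ is a solution. It is fundamental for $\Lambda=\emptyset$ by Lemma \ref{Y}(a).

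For the lower bound, fix $t$, and put $u_s=P^\Lambda_{t-s}\1_\Lambda$ and $N_s=\la\nu^K_s,u_s\ra$. Let $\kappa\ge0$ solve $-\kappa'=\bar b\kappa+e\bar d\|U\|_\infty$ on $[0,t]$, with $\kappa_t=0$. The motion contributes no drift to $e^{-\kappa_s|\nu^K_s|}N_s$. Omitting indices, the drift is therefore $e^{-\kappa|\nu|}$ times
$$-\kappa'|\nu|N+NK\big\la\nu,\,b_K(e^{-\kappa/K}-1)+d_K(e^{\kappa/K}-1)\big\ra+\big\la\nu,\,u\,(b_Ke^{-\kappa/K}-d_Ke^{\kappa/K})\big\ra .$$
The second term is at least $-\bar b\kappa|\nu|N$. For $K\ge\kappa_0$, the third is at least $-(C+e\bar d\|U\|_\infty|\nu|)N$, with $C$ independent of $K$. The sum is thus at least $-CN$, and
$$\E\nu^K_t(\Lambda)\ge e^{-Ct-\kappa_0|\xi_0|}\,\la\E\nu_0^K,P^\Lambda_t\1_\Lambda\ra .$$
As $\Lambda$ is closed, $\E X_t(\Lambda)$ is at least the limit of the right side.
\end{proof}

For $\gamma\in C_b$ with $\gamma\le\bar b$, let $Q^\gamma_t(\nu,\cdot)$ be the law at time $t$ of a fundamental solution started from $\nu$ with $g\equiv\gamma$. Such a solution exists by Lemma \ref{exist}. The next proof shows that this law is well defined and measurable in $(\gamma,\nu)$. We write $\Lip\Phi$ for the Lipschitz constant of $\Phi:M_F\to\R$ in total variation.

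\begin{lem}\label{compare}
Let $\Phi$ be bounded and Borel, with $\Lip\Phi<\infty$. Then $\Lip Q_t^\gamma\Phi\le e^{\bar bt}\Lip\Phi$, and every fundamental solution $X$ of \eqref{MP} satisfies
\begin{equation}\label{comp}
|\E\Phi(X_t)-Q^\gamma_t\Phi(\xi_0)|\le A\Lip\Phi,\qquad A=e^{\bar bt}\,\E\int_0^t\la X_s,|g_s-\gamma|\ra\,ds .
\end{equation}
\end{lem}

\begin{proof}
For nonnegative $f\in C_b$, the cumulant equation $v_t=P_tf+\int_0^tP_{t-s}(\gamma v_s-\rho v_s^2)\,ds$ has a unique nonnegative solution which is bounded on bounded time intervals \cite[Chapter 2]{Li}. Applying \eqref{green} to each term of this equation and using the Fubini theorems, we find for $s\le t$
$$\la X_s,v_{t-s}\ra=\la\xi_0,v_t\ra+\int_0^s\la X_u,(g_u-\gamma)v_{t-u}+\rho v_{t-u}^2\ra du+\int_0^s\!\!\int v_{t-u}\,dM .$$
It\^o's formula, applied to the continuous right side, gives
\begin{equation}\label{lap}
\E e^{-\la X_t,f\ra}-e^{-\la\xi_0,v_t\ra}=-\E\int_0^te^{-\la X_s,v_{t-s}\ra}\la X_s,(g_s-\gamma)v_{t-s}\ra\,ds .
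\end{equation}
In particular $Q_t^\gamma(\nu,\cdot)$ has Laplace functional $e^{-\la\nu,v_t\ra}$. It therefore has the branching property, and its mean mass is at most $e^{\bar bt}|\nu|$. Splitting two initial measures into their common part and two remainders gives the first claim.

Let $\Phi$ be a linear combination of functions $e^{-\la\cdot,f\ra}$. By \eqref{lap},
$$\E\Phi(X_t)-Q_t^\gamma\Phi(\xi_0)=\E\int_0^t\!\!\int(g_s-\gamma)(x)\,\partial_xQ^\gamma_{t-s}\Phi(X_s)\,X_s(dx)\,ds,$$
where $\partial_x$ is the derivative in the direction $\delta_x$. This derivative is bounded by $e^{\bar bt}\Lip\Phi$, so \eqref{comp} holds for such $\Phi$.

Next let $\Phi=\phi(\la\cdot,f_1\ra,\dots,\la\cdot,f_n\ra)$, with $f_i\in C_b$. If $f_i\ge0$ and $\phi\in C^1_c$, approximate $\phi(-\log z_1,\dots,-\log z_n)$ by polynomials in $C^1([0,1]^n)$. The error in $\Phi$ is small in supremum norm and in Lipschitz constant, so \eqref{comp} persists. A cutoff extends it to $\phi\in C^1_b$, and writing $f_i=f_i^+-f_i^-$ removes the sign condition.

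Finally, choose $f_i\in C_b$ with $|f_i|\le1$ such that $c_n(\mu,\nu)=\max_{i\le n}|\la\mu-\nu,f_i\ra|$ increases to $\|\mu-\nu\|$ for all $\mu,\nu$. Kantorovich--Rubinstein duality in $\R^n$, with the maximum norm, gives a coupling of the law of $X_t$ and $Q_t^\gamma(\xi_0,\cdot)$ under which $c_n$ has mean at most $A$. These couplings form a tight sequence. Under a limit point every $c_n$, and hence $\|\mu-\nu\|$, has mean at most $A$. This proves \eqref{comp} in general.
\end{proof}

The last two lemmas concern the mutation walk, and assume (H3). Let $Z^K$ be the compound Poisson process with generator $L_K=\sigma^{-1}K^\eta\Delta_K$. The symbol $\psi_K$ of $-L_K$ satisfies $0\le\psi_K\le C\psi$ and $\psi_K\to\psi$. Hence $Z^K$ converges in law to $Z$. Also, the quadratic forms $\En_K$ and $\En$ of $-L_K$ and $-D^\alpha$ on $L^2(dx)$ satisfy
\begin{equation}\label{forms}
\En_K\le C\En,\qquad\En_K(w)\to\En(w)\quad\text{whenever }\En(w)<\infty .
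\end{equation}
Define $I^{K,\delta}$ and $W^K_\delta$ as $I^\delta$ and $W_\delta$, with $Z^K$ in place of $Z$. Let $\mathcal H$ be the set of nonnegative bounded Borel functions in $L^2(dx)$. The following energy argument is a direct form of Mosco convergence \cite{Mos}.

\begin{lem}\label{L2}
For $h\in\mathcal H$ and $\delta\ge0$, $W^K_\delta h\to W_\delta h$ in $L^2(dx)$.
\end{lem}

\begin{proof}
Write $w^K_\delta=W^K_\delta h$, $w_\delta=W_\delta h$ and $w=w_0$. For $\delta>0$ and $\lambda=1/\delta$,
$$w^K_\delta=(q_\delta-L_K)^{-1}h=\sum_{j\ge0}\big[(\lambda-L_K)^{-1}(\lambda-q_\delta)\big]^j(\lambda-L_K)^{-1}h .$$
The operator in brackets has norm at most $\bar a/(\bar a+\delta)$, and $(\lambda-L_K)^{-1}\to(\lambda-D^\alpha)^{-1}$ strongly. This settles the case $\delta>0$.

We have $\En(w_\delta)+\int q_\delta w_\delta^2=\int hw_\delta$. Fatou's lemma gives $\En(w)+\int qw^2\le\int hw$. Thus, for $\delta>0$,
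\begin{align*}
\En_K(w^K_\delta-w)+\int q_\delta(w^K_\delta-w)^2&=\int hw^K_\delta-2\int hw+\En_K(w)+\int q_\delta w^2\\
&\le\int h(w^K_\delta-w)+\En_K(w)-\En(w).
\end{align*}
Letting $\delta\downarrow0$, we get $\bar a^{-1}\|w_0^K-w\|_2^2\le\int h(w_0^K-w)+\En_K(w)-\En(w)$. Since $w_0^K\le w^K_\delta$, the upper limit of the right side is at most $\int h(w_\delta-w)$ for every $\delta>0$, by \eqref{forms}. This bound tends to $0$ with $\delta$.
\end{proof}

To start from a single point, we must show that the walk avoids the thin set on which $1/a$ may be too large. We use the decomposition into shells familiar from Wiener's test.

\begin{lem}\label{point}
Assume (H4), and let $h\in\mathcal H$, $\delta\ge0$ and $x\notin F$. Then $W^K_\delta h(x)\to W_\delta h(x)$. If $a$ is continuous, then $W^K_\delta h(x_K)\to W_\delta h(x)$ whenever $x_K\to x$.
\end{lem}

\begin{proof}
\emph{A density bound.} We first recall, with its truncation proof, the classical estimate
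\begin{equation}\label{local}
J^{*n}(y)\le C\big(n^{-\ell/\alpha}\wedge n|y|^{-\ell-\alpha}\big).
\end{equation}
Let $n\ge2$. The first bound follows by Fourier inversion, since $\hat J\in L^2$, $|\hat J|\le e^{-c|\omega|^\alpha}$ near $0$, and $|\hat J|\le1-c$ elsewhere. For the second, put $m=2\sqrt\ell\,(1+\ell/\alpha)$. Paths with a step larger than $|y|/m$ contribute at most $Cn|y|^{-\ell-\alpha}$. For the other paths, one half of the walk has a sum of modulus at least $|y|/2$. The truncated steps are symmetric with variance at most $C|y|^{2-\alpha}$. By Bennett's inequality in each coordinate, this event has probability at most $C(n|y|^{-\alpha})^{1+\ell/\alpha}$. The sum of the other half has density at most $Cn^{-\ell/\alpha}$, and \eqref{local} follows. Averaging over the Poisson number of steps and rescaling, we obtain from \eqref{heat}
\begin{equation}\label{walk}
\PP_0(Z^K_t\in dy)\le e^{-tK^\eta/\sigma}\delta_0(dy)+C\pi_t(y)\,dy .
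\end{equation}

\emph{Reduction to small times.} Let $x_K\to x$ and $\theta>0$. By \eqref{walk}, the absolutely continuous part of the law of $Z_\theta^K$ has a density which is bounded in $L^2$, and so converges weakly there to $\pi_\theta(\cdot-x)$. Lemma \ref{L2} then gives $\E_{x_K}W^K_\delta h(Z_\theta^K)\to\E_xW_\delta h(Z_\theta)$. By the Markov property,
$$\big|W^K_\delta h(x_K)-\E_{x_K}W^K_\delta h(Z^K_\theta)\big|\le C\theta+C\,\E_{x_K}\big(1-e^{-I_\theta^{K,\delta}}\big).$$
Moreover, for every $x\in\R^\ell$, dominated convergence gives
\begin{equation}\label{fine}
\E_xW_\delta h(Z_\theta)=\E_x\int_\theta^\infty e^{-\int_\theta^tq_\delta(Z_s)ds}h(Z_t)\,dt\longrightarrow W_\delta h(x)\qquad(\theta\to0).
\end{equation}
So $W^K_\delta h(x_K)\to W_\delta h(x)$ provided that
\begin{equation}\label{small}
\lim_{\theta\to0}\limsup_K\E_{x_K}\big(1-e^{-I_\theta^{K,\delta}}\big)=0 .
\end{equation}
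This is clear for $\delta>0$. For $\delta=0$ and $x\in\T$, the lemma follows from $W^K_0h\le W^K_{\delta'}h$ and $W_{\delta'}h(x)\downarrow0$ as $\delta'\downarrow0$. There remains the case $\delta=0$ and $x\notin\T\cup F$, in which $a(x)>0$. If $a$ is continuous, $q$ is bounded near $x$ and \eqref{small} is again clear.

\emph{Borel coefficients.} It remains to prove \eqref{small} when $x_K=x$, and we take $x=0$. Write $G=G_\beta$, and let $\mu=\mu_\beta$ and $B=B_\beta$ be as in \eqref{Bbeta}. The constants below do not depend on $\beta$ or $K$. By \eqref{heat}, $G(z)\le C_0G(y)$ whenever $|z|\ge|y|/2$. Take $\beta$ so large that $4C_0|\mu|\le1$.

For $j\in\mathbb Z$, let $A_j=\{2^j\le|y|<2^{j+1}\}$, and let $\mu^j$ be the restriction of $\mu$ to $A_{j-1}\cup A_j\cup A_{j+1}$. On $A_j$ we have $G*(\mu-\mu^j)\le G/4$. Hence, on $B\cap A_j$,
$$G*\mu^j\ge G/4\ge t_j:=(4C_0)^{-1}\sup\nolimits_{A_j}G .$$
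The function $\phi_j=1\wedge(G*\mu^j/t_j)$ thus equals $1$ on $B\cap A_j$. Write $\En^\beta=\En+\beta\|\cdot\|_2^2$, and likewise $\En_K^\beta$. We claim that $\En^\beta(\phi_j)\le|\mu^j|/t_j$. Indeed, if $\mu^j$ has a smooth density and $v=G*\mu^j$, then
$$\En^\beta(v\wedge t_j)\le\En^\beta(v,v\wedge t_j)=\la\mu^j,v\wedge t_j\ra\le t_j|\mu^j|.$$
The general case follows by mollification and lower semicontinuity.

Let $e_j(y)=\E_ye^{-\beta S_j}$, where $S_j$ is the entry time of $Z^K$ into $B\cap A_j$. The function $m_j=(\beta-L_K)e_j$ is bounded, nonnegative, and zero off $B\cap A_j$. So $e_j=(\beta-L_K)^{-1}m_j\in L^2$, and
$\int m_j=\En_K^\beta(e_j)=\En_K^\beta(e_j,\phi_j)$.
The Cauchy--Schwarz inequality and \eqref{forms} give $\int m_j\le\En^\beta_K(\phi_j)\le C|\mu^j|/t_j$. Since $m_j(0)=0$, \eqref{walk} yields $e_j(0)\le C\int Gm_j\le C|\mu^j|$.

Summing over $j$, we see that $Z^K$ enters $B\setminus\{0\}$ before time $\theta$ with probability at most $Ce^{\beta\theta}|\mu|$. Using \eqref{walk} once more,
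$$\E_0\big(1-e^{-I^{K,0}_\theta}\big)\le Ce^{\beta\theta}|\mu_\beta|+\theta q(0)+C\int_0^\theta\!\!\int_{B_\beta^c}\pi_s(y)q(y)\,dy\,ds .$$
Let $\theta\to0$ and then $\beta\to\infty$. By \eqref{Bbeta}, this proves \eqref{small}.
\end{proof}

\section{Proofs of the theorems}

\paragraph{Proof of Theorem \ref{limit}.}
A fundamental solution exists by Lemma \ref{exist}. The remaining claims are proved in four steps.

\step1 \emph{Uniqueness of the fundamental solution, and densities, for $\eta<1$.} Here $M=0$, and almost every path of a fundamental solution is itself a fundamental solution. For two such paths $\xi,\xi'$, \eqref{green} and \eqref{g} give $\|\xi_t-\xi'_t\|\le C_T\int_0^t\|\xi_s-\xi'_s\|ds$ on $[0,T]$. Hence $\xi=\xi'$. Iterating \eqref{green} gives
$$\la\xi_t,f\ra=\int\xi_0(dx)\,\E_x\Big[f(Y_t)\exp\int_0^tg(Y_s,\xi_s)\,ds\Big].$$
So $\xi_t$ and $\xi_0P_t$ have the same null sets. Part (iii) follows from Lemma \ref{Y}(b), and from the fact that $\delta_xP_t=\delta_x$ for $x\in\T$.

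\step2 \emph{Uniqueness of the fundamental solution for $\eta=1$.} Fix $\kappa\ge L$. For $\varepsilon>0$ and $\Phi$ as in Lemma \ref{compare}, set
$$\Pi_\varepsilon\Phi(\nu)=e^{-\kappa\varepsilon|\nu|}\,Q_\varepsilon^{g(\cdot,\nu)}\Phi(\nu).$$
Changing first the growth rate and then the initial measure, we get from Lemma \ref{compare} and \eqref{g}
$$\big|Q_\varepsilon^{g(\cdot,\nu)}\Phi(\nu)-Q_\varepsilon^{g(\cdot,\nu')}\Phi(\nu')\big|\le e^{2\bar b\varepsilon}(1+L\varepsilon|\nu|)\Lip\Phi\;\|\nu-\nu'\| .$$
The exponential weight absorbs the factor $1+L\varepsilon|\nu|$. Therefore
$$\Lip\Pi_\varepsilon\Phi\le e^{2\bar b\varepsilon}\Lip\Phi+\kappa\varepsilon\|\Phi\|_\infty,\qquad\|\Pi_\varepsilon\Phi\|_\infty\le\|\Phi\|_\infty .$$
With $\varepsilon=t/n$, the constants $\Lip\Pi_\varepsilon^j\Phi$, $j\le n$, are thus bounded uniformly in $n$.

Let $X$ be fundamental. Given its past up to a fixed time $s$, the process $X_{s+\cdot}$ is a.s.\ a fundamental solution started from $X_s$. Apply \eqref{comp} conditionally on each interval $[j\varepsilon,(j+1)\varepsilon]$, with $\gamma=g(\cdot,X_{j\varepsilon})$ and the function $\Pi_\varepsilon^{n-j-1}\Phi$. Summing gives
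$$\Big|\E\Big[e^{-\kappa\varepsilon\sum_{j<n}|X_{j\varepsilon}|}\Phi(X_t)\Big]-\Pi_\varepsilon^n\Phi(\xi_0)\Big|\le C\,\E\int_0^t\la X_s,|g_s-g_{\varepsilon\lfloor s/\varepsilon\rfloor}|\ra\,ds .$$
The right side tends to $0$ as $n\to\infty$, by continuity and dominated convergence. Hence $\E[e^{-\kappa\int_0^t|X_s|ds}\Phi(X_t)]$ is the same for all fundamental solutions, for every $\kappa\ge L$. By uniqueness of Laplace transforms, this also holds for $\kappa=0$.

So the one-dimensional laws are unique, for every initial measure. Conditioning at successive times gives uniqueness of the finite-dimensional laws. This completes (i).

\step3 \emph{Condition \eqref{U} is sufficient.} Let $X$ be any solution. If $(u,h)$ is admissible, $u\ge0$ and $h\le cu$, then Gronwall's lemma gives
\begin{equation}\label{lyap}
\E\la X_t,u\ra\le e^{(c+\bar b)t}\la\xi_0,u\ra .
\end{equation}
Suppose that $\xi_0(\T^c)=0$. The function $u=R_1a^*=W_01$ is positive exactly on $\T^c$, and \eqref{lyap} applies to it with $c=1$ by Lemma \ref{mild}. Thus $\E X_t(\T^c)=0$, and $X$ is fundamental.

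Suppose instead that $F$ is polar and $\xi_0(F)=0$. Let $\Lambda\subset F$ be compact, and let $\Lambda_\varepsilon$ be its open $\varepsilon$-neighborhood. The function $e_\varepsilon(x)=\E_x\exp(-T_{\Lambda_\varepsilon})$ is $1$-excessive for $Z$. It decreases to $\1_\Lambda$ as $\varepsilon\downarrow0$, by polarity and quasi-left-continuity. Let $u_\varepsilon$ be its convolution with a mollifier supported in $\{|y|<\varepsilon\}$. Then $u_\varepsilon\in C_b^2$, $D^\alpha u_\varepsilon\le u_\varepsilon$ and $\1_\Lambda\le u_\varepsilon\le e_{2\varepsilon}$. By \eqref{lyap} with $c=\bar a$, we get $\E X_t(\Lambda)=0$. Inner regularity gives $\E X_t(F)=0$, so $X$ is again fundamental.

\step4 \emph{Condition \eqref{U} is necessary.} If $\xi_0(F)>0$, choose a compact $\Lambda\subset F$ with $\xi_0(\Lambda)>0$. If $F$ is not polar and $\xi_0(\T^c)>0$, choose a nonpolar compact $\Lambda\subset F$, which is possible by capacitability. In both cases $\xi_0P^\Lambda_t(\Lambda)>0$ for all $t>0$; in the second case this is Lemma \ref{Y}(c). The solution of Lemma \ref{exist} then satisfies $\E X_t(F)>0$ for all $t>0$, and so is not fundamental.\hfill$\square$

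\paragraph{Proof of Theorem \ref{conv}.}
By Remark 3.4 we may assume \eqref{mom}. By \eqref{semi} and (H2), Lemma \ref{tight} applies with $\hat a=a$. If $a$ is continuous, \eqref{ident} holds with $\phi=a$, so every limit point is a solution. Part (iv) then follows from Theorem \ref{limit}(ii).

From now on we assume (H3). Steps 1 and 2 show that $\nu^K$ converges to the fundamental solution as soon as
\begin{equation}\label{init}
\la\E\nu_0^K,W^K_\delta h\ra\longrightarrow\la\xi_0,W_\delta h\ra\qquad(h\in\mathcal H,\ \delta\ge0).
\end{equation}

\step1 \emph{A bound on mean occupation measures.} Let $f\in C_c^\infty$, and let $h$ be bounded and Borel with compact support, with $f+ah\ge0$. We claim that
\begin{equation}\label{occ}
\limsup_K\E\int_0^\infty e^{-(1+\bar b)t}\la\nu^K_t,f+ah\ra\,dt\le\la\xi_0,R_1(f+a^*h)\ra .
\end{equation}
Fix $\delta>0$. In the drift in \eqref{semi}, the mutation operator is $a'L_K$, where $a'=a+\sigma K^{-\eta}pb$. This coefficient depends on the population, but it lies in $[a,a+\delta]$ for large $K$. Let $h_\pm\in\mathcal H$ be the positive and negative parts of $D^\alpha f+h$, and set
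$$w_+=W^K_\delta h_+,\qquad w_-=W_0^Kh_-,\qquad u=f+w_+-w_-+\delta(1+\|h\|_\infty).$$
Conditioning on the first jump of $Z^K$ gives, at every point,
$$(a+\delta)(L_Kw_++h_+)=w_+,\qquad a(L_Kw_-+h_-)=w_-,\qquad L_Kw_\pm+h_\pm\ge0 .$$
Where $a=0$, the last inequality holds for $w_-$ because $w_-\ge0$ vanishes there. Since $L_Kf\to D^\alpha f$ uniformly, we obtain, for large $K$ and every $a'\in[a,a+\delta]$,
$$a'L_Ku\le a'(L_Kf-D^\alpha f-h)+w_+-w_-\le u-(f+ah).$$
For $a'=a$ this gives $u-aL_Ku\ge0$, so $u\ge0$ by the maximum principle. Consequently the drift of $e^{-(1+\bar b)t}\la\nu^K_t,u\ra$ is at most $-e^{-(1+\bar b)t}\la\nu^K_t,f+ah\ra$. The expectation in \eqref{occ} is therefore at most $\la\E\nu_0^K,u\ra$.

Let $K\to\infty$, using \eqref{init}, and then let $\delta\to0$. The bound becomes $\la\xi_0,f+W_0(D^\alpha f+h)\ra$. By Lemma \ref{Y}(a), this is the right side of \eqref{occ}.

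\step2 \emph{Identification of the limit.} Let $X$ be a limit point, and let $\mu=\xi_0R_1$. Taking $h=0$ in \eqref{occ} gives
\begin{equation}\label{dom}
\E\int_0^\infty e^{-(1+\bar b)t}X_t\,dt\le\mu .
\end{equation}
Let $\phi\in C_c^\infty$ be nonnegative, and let $\chi_n$ be as in \eqref{tail}. Then $\chi_n|a-\phi|=\chi_n\phi+ah$ for a Borel function $h$ with $|h|\le\chi_n$. As $a^*$ equals either $a$ or $0$ at each point, $\chi_n\phi+a^*h=\chi_n|a^*-\phi|$. By \eqref{occ} and \eqref{tail}, letting $n\to\infty$,
$$\limsup_K\E\int_0^T\la\nu^K_t,|a-\phi|\ra\,dt\le e^{(1+\bar b)T}\la\mu,|a^*-\phi|\ra .$$
The right side can be made arbitrarily small by the choice of $\phi$. Together with \eqref{dom}, this proves \eqref{ident}, so $X$ is a solution. It is fundamental by \eqref{dom}, since $\mu(F)=0$. By Theorem \ref{limit}(i), the whole sequence converges.

\step3 \emph{Verification of \eqref{init}.} The functions $W_\delta^Kh$ are bounded uniformly in $K$. For samples from an absolutely continuous measure, \eqref{init} therefore follows from Lemma \ref{L2}. This proves (ii). Under (H4) and $\xi_0(F)=0$, it follows from Lemma \ref{point}. For samples we use dominated convergence. For continuous $a$ and deterministic $\nu_0^K\to\xi_0$ we use the extended continuous mapping theorem. This proves (i) and (iii) when $\xi_0(F)=0$.

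\step4 \emph{Part (i) when $\xi_0(F)>0$.} Since $r>0$, we have $p=0$ on $F$. Enlarge the trait space to two disjoint copies of $\R^\ell$. Put $p=0$ on the second copy, and compute the birth and death rates from the projection onto $\R^\ell$. Place the initial individuals with traits in $F$ on the second copy, and the others on the first. The projection of this population is $\nu^K$.

Let $Z$ move within its own copy. Every point of the second copy is then a trap, so the new initial measure does not charge the new set $F$. The proofs of Theorem \ref{limit}(i) and of Steps 1--3 apply on this space without change. They treat the motion copy by copy, they use only the bounds and continuity properties of the rates, and they do not use Lemma \ref{Y}(c). The enlarged population thus converges to its fundamental solution.

The part of this limit on the second copy has mean at most $e^{\bar bt}\1_F\xi_0$. It is therefore carried by $F$, where $a^*=0$, and the projected limit solves \eqref{MP}. By continuity, this part has positive mass at small times. So the projected limit is not fundamental.

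\step5 \emph{Part (iii) when $\xi_0(F)>0$.} Sample $\nu_0^K$ from $\xi_0*\pi_{\theta_K}$, with $\theta_K\to0$. Then $\nu^K_0\to\xi_0$ in probability. If $\theta_K\to0$ slowly enough, Lemma \ref{L2} and \eqref{fine} show that \eqref{init} holds for any prescribed countable family of pairs $(h,\delta)$. Countably many pairs suffice to obtain \eqref{dom}. As $a$ is continuous, every limit point is a solution, so this population converges to the fundamental solution. The population of Step 4 has a different limit. Alternating between the two initial conditions gives a sequence which does not converge.\hfill$\square$

\section{Concluding remarks}

For Pareto-type mutations and sampled initial traits, the large population limit exists without any regularity of the mutation probability. The additional solutions constructed above accumulate mass on traits at which mutation stops but which are not traps. The population does not do this, and the only mass it keeps on such traits descends from individuals placed there initially.

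For mutation laws which depend on the trait, we prove convergence only for continuous $a$ and under \eqref{U}. The proof of Lemma \ref{L2} uses the symmetry of the mutation walk, and we do not know which solution is selected without it. We have also kept the Lipschitz condition on $b$ and $d$, and we obtain no rate of convergence.

\end{document}
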